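\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,natbib}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\FMR}{FMR}
\DeclareMathOperator{\FMP}{FMP}
\DeclareMathOperator{\mFMR}{mFMR}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\PI}{\mathcal{C}^{\mathrm{PI}}}

\begin{document}

\begin{center}
{\LARGE Exact false membership rate control\\[3pt] with optimal regret in mixture models}
\end{center}
\begin{center}
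Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a finite mixture model, ambiguous items can be left unlabelled in order to keep the false membership rate (FMR) below a level $\alpha$. Marandon, Rebafka, Roquain and Sokolovska showed that a plug-in procedure controls the FMR and labels a nearly optimal proportion of the sample, both up to remainders of order $(\log n/n)^{1/4}$ in the Gaussian case. We remove the first remainder and reduce the second to $O(1/n)$. A safeguarded version of their procedure controls the FMR for every sample size and every parameter, and at regular parameters it falls short of their benchmark by a bounded number of items. We then determine the price of not knowing the parameter, relative to the best FMR controlling procedure that knows it. Depending on the shape of the oracle error curve, this price is $\kappa_1+o(1)$ items or $(\kappa_2+o(1))\sqrt n$ items. Both constants are explicit, and we prove matching upper and lower bounds.
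\end{abstract}

{\bf Keywords.} Abstention, clustering, finite-sample control, local asymptotic minimaxity, mixture models.

\section{Introduction}

\subsection{Background}

When the components of a mixture overlap, no clustering method can label all $n$ items reliably. \cite{MRRS} proposed to label only a subset of them and to control the false membership rate (FMR), the expected proportion of wrong labels in this subset. Their plug-in procedure estimates the parameter $\theta^*$, ranks the items by estimated posterior error probability, and keeps as many as possible subject to an average of at most $\alpha$.

Their main result (Theorem 2 there) bounds the excess of the FMR over $\alpha$ by
\begin{equation}\label{old}
O\big(\sqrt{\epsilon_n}+\sqrt{\log n/n}+\eta(\epsilon_n)\big),
\end{equation}
where $\eta(\epsilon)$ is the probability that the estimator is at distance at least $\epsilon$ from $\theta^*$, up to relabelling. The same quantity bounds the loss in the proportion of labelled items, relative to any procedure that controls the marginal FMR (mFMR). For Gaussian mixtures, \eqref{old} is of order $(\log n/n)^{1/4}$.

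Their experiments show that the level is indeed exceeded for weakly separated clusters. Their discussion asks whether a procedure can be valid at all parameters and still optimal at the favorable ones, and suggests that this may be impossible.

\subsection{Aim and approach}

We look for procedures that satisfy $\FMR\le\alpha$ with no remainder, for all $n$ and all parameters, and that label as many items as this constraint allows.

Two ideas are involved. First, any procedure can be made valid by switching it off with a probability determined by its worst FMR over a confidence set. The cost is proportional to the excess FMR near $\theta^*$. Second, this excess is much smaller than the estimation error, because the FMR is an expectation and the first-order effect of the estimator averages out. A second-order analysis also identifies the best procedures.

\subsection{Presentation of the results}

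\begin{itemize}
\item The safeguard gives exact FMR control in any mixture model (Theorem~\ref{th:safe}).
\item Under a subset of the assumptions of \cite{MRRS}, the remainder \eqref{old} improves to $O(\epsilon_n+n^{-1/2}+\eta(\epsilon_n))$. In a regular model, with a likelihood estimator, it improves to $O(1/n)$. The safeguarded plug-in procedure is then valid everywhere and loses $O(1)$ items, where \eqref{old} allowed $n^{3/4}(\log n)^{1/4}$ (Theorem~\ref{th:pi}). This answers the question above positively.
\item We compare with a stronger benchmark, the best procedure that knows $\theta^*$ and controls the FMR itself. For every $\alpha\in(0,1)$, a loss of $O(\sqrt n)$ items is achievable. We describe two regimes, in which the smallest possible loss is $\kappa_1+o(1)$ and $(\kappa_2+o(1))\sqrt n$ respectively (Theorems~\ref{th:up} and~\ref{th:low}).
\item For Gaussian mixtures with any number of components and unrestricted covariances, the rate $1/n$ holds at almost every parameter and level in the range considered by \cite{MRRS}. In the symmetric two-component model we locate the transition between the two regimes (Section~\ref{sec:gauss}).
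\end{itemize}

\subsection{Relation to previous work}

\paragraph{Clustering with abstention}
To our knowledge, \eqref{old} is the best published rate for this problem. \cite{MH} study optimal rules when the parameter is known. \cite{NRR} analyze plug-in rules with abstention when labelled data are available.

\paragraph{Relation to the false discovery rate}
The plug-in procedure is the analogue of the procedure of \cite{SC}. For a known two-group model, \cite{HR} show that the optimal rules for the false discovery rate and for its marginal version differ. \cite{NW} show that they can differ at first order: the optimal tradeoff is a convex minorant, attained by randomizing between two thresholds, and they give a data-driven rule that attains it asymptotically. Our first-order benchmark is taken from their work. What we add is exact validity under an unknown parameter, together with the next-order terms.

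\paragraph{Origin of the tools}
Maximizing an error rate over a confidence set is the device of \cite{BB}; see also \cite{Duf}. The cross-fitted one-step estimator follows \cite{Sch}. A bootstrap correction of the level was proposed, without theory, by \cite{MRRS}. Expansions of order $1/n$ for the excess risk of a plug-in classifier appear in \cite{Ef}. Our lower bounds use the H\'ajek--Le Cam theory \citep{vdV}.

\subsection{Organization of the paper}

Section~\ref{sec:set} fixes the setting and Section~\ref{sec:meth} defines the procedures. The results are stated in Section~\ref{sec:th} and applied to Gaussian mixtures in Section~\ref{sec:gauss}. Section~\ref{sec:disc} discusses their limits. All proofs are in the appendices.

\section{Setting}\label{sec:set}

\subsection{Model}

The pairs $(X_i,Z_i)$, $1\le i\le n$, are i.i.d., and only the $X_i\in\R^d$ are observed. The label $Z$ equals $q\in\{1,\dots,Q\}$ with probability $\pi_q$, and given $Z=q$ the vector $X$ has density $f_{\phi_q}$. The number $Q\ge2$ is known. The weights and densities depend measurably on a parameter $\theta$ in an open set $\Theta\subset\R^K$, on which relabelling of the classes acts by affine maps.

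We write $f_\theta$ and $F_\theta$ for the density and distribution function of $X$, and $P_n$ and $F_n$ for the empirical measure and distribution function. Let
\[
\ell_q(x,\theta)=\pi_qf_{\phi_q}(x)/f_\theta(x),\qquad T(x,\theta)=1-\max_q\ell_q(x,\theta).
\]
When they exist, $\psi_\theta=\nabla_\theta\log f_\theta$ is the score and $I_\theta=\E_\theta\psi_\theta\psi_\theta^\top$ is the Fisher information.

\subsection{Procedure and criteria}

A procedure $\C=(\widehat Z,S)$ consists of labels $\widehat Z_i$ and a set $S\subset\{1,\dots,n\}$. It is computed from the sample and, possibly, from independent auxiliary random variables. Put
\[
\FMP_\theta(\C)=\min_\sigma\frac{1}{|S|\vee1}\sum_{i\in S}\big(1-\ell_{\sigma(\widehat Z_i)}(X_i,\theta)\big),
\]
the minimum being over permutations of the labels. The criteria of \cite{MRRS} are
\[
\FMR_\theta(\C)=\E_\theta\FMP_\theta(\C),\qquad N_\theta(\C)=\E_\theta|S|,\qquad
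\mFMR_\theta(\C)=\frac{\E_\theta[|S|\FMP_\theta(\C)]}{N_\theta(\C)},
\]
with $0/0=0$. The level $\alpha\in(0,1)$ is fixed throughout.

\begin{definition}[Regret]
Let $N_n^*(\theta)=\sup\{N_\theta(\C):\FMR_\theta(\C)\le\alpha\}$, where the procedures may depend on $\theta$. The regret of $\C$ is $\Reg_\theta(\C)=N_n^*(\theta)-N_\theta(\C)$.
\end{definition}

The regret counts items; it is not divided by $n$.

\subsection{Notation}

Let $\tau_\theta$ be the quantile function of $T(X,\theta)$ under $\P_\theta$, and
\[
m(\theta,\tau)=\E_\theta(\tau-T(X,\theta))_+,\qquad a_\theta(u)=\frac1u\int_0^u\tau_\theta(y)\,dy,\qquad a_\theta(0)=0.
\]
The \emph{error curve} $a_\theta(u)$ is the smallest error rate achievable on a proportion $u$ of the population. The two functions are related by Legendre duality:
\begin{equation}\label{dual}
u\,a_\theta(u)=\max_{\tau\in[0,1]}\{\tau u-m(\theta,\tau)\},\qquad m(\theta,\tau)=\max_{u\in[0,1]}\{\tau u-u\,a_\theta(u)\}.
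\end{equation}
We set $\alpha_c(\theta)=a_\theta(0+)$, $\bar\alpha(\theta)=a_\theta(1)$, and
\[
\zeta_{\theta,\tau}(x)=\frac{(\tau-T(x,\theta))_+-m(\theta,\tau)}{\P_\theta(T(X,\theta)<\tau)},
\]
with $\zeta_{\theta,\tau}=0$ if the denominator vanishes.

For $v=(\theta,\tau)$, the gain of abstaining is $g_0(x,v)=0$, and the gain of label $q$ is $g_q(x,v)=\tau-1+\ell_q(x,\theta)$. Let $z(x,v)$ be the smallest $j\in\{0,\dots,Q\}$ maximizing $g_j(x,v)$. This rule assigns the most probable label if $T(x,\theta)<\tau$ and abstains otherwise. Finally, $\varphi$ and $\Phi$ are the standard normal density and distribution function.

\section{Methods}\label{sec:meth}

\subsection{Oracle benchmarks}

\paragraph{Marginal control}
Let $s(\theta)=\max\{u:a_\theta(u)\le\alpha\}$ and $t(\theta)=\tau_\theta(s(\theta))$. The benchmark of \cite{MRRS} is the rule $z(\cdot,\theta,t(\theta))$.

\paragraph{FMR control}
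Let $\bar s(\theta)$ be the maximum of $\E U$ over random variables $U\in[0,1]$ with $\E a_\theta(U)\le\alpha$. If $\alpha<\bar\alpha(\theta)$, this is the unique point at which the greatest convex minorant $\underline a_\theta$ of $a_\theta$ equals $\alpha$. Let $\lambda(\theta)$ be the left derivative of $\underline a_\theta$ there. Define the supporting line and its contact set by
\[
L_\theta(u)=\alpha+\lambda(\theta)(u-\bar s(\theta)),\qquad \K(\theta)=\{u\in[0,1]:a_\theta(u)=L_\theta(u)\}.
\]
Let $u_0(\theta)=\min\K(\theta)$ and $u_1(\theta)=\max\K(\theta)$. Define $w(\theta)\in[0,1]$ and $t_j(\theta)$ by
\[
\bar s=(1-w)u_0+wu_1,\qquad t_j=a_\theta(u_j)+\lambda u_j,
\]
with $w=0$ if $u_0=u_1$. If $\alpha\ge\bar\alpha(\theta)$, put $u_j=t_j=\lambda=1$ and $w=0$.

\begin{lemma}\label{lem:or}
Suppose that $T=T(X,\theta)$ has no atom under $\P_\theta$.
\begin{itemize}
\item[(i)] If $\alpha_c<\alpha<\bar\alpha$, then $\mFMR_\theta(\C)\le\alpha$ implies $N_\theta(\C)\le ns(\theta)$.
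\item[(ii)] We have $\alpha\le\lambda\le1$, $t_j\le2u_j$ and $\P_\theta(T<t_j)=u_j$.
\item[(iii)] We have $N_n^*(\theta)\le n\bar s(\theta)+C\sqrt n$ for a universal constant $C$.
\end{itemize}
\end{lemma}

Part (i) is due to \cite{MRRS}.

\subsection{Empirical procedures}

If a quantity required by a procedure is undefined, the procedure selects nothing. Suprema and maximizers over $\Theta$ are understood as universally measurable versions.

\paragraph{Estimator}
Unless stated otherwise, $\hat\theta$ maximizes the likelihood over the set $\{\theta:\|F_n-F_\theta\|_\infty\le n^{-1/4}\}$. It takes an arbitrary fixed value if there is no maximizer.

\paragraph{Plug-in procedure}
The ranking procedure $\C(\theta,k)$ selects the $k$ items with the smallest $T(X_i,\theta)$ and gives them their most probable labels under $\theta$. Ties are broken by index, and $k$ is truncated to $[0,n]$. The plug-in procedure is $\PI=\C(\hat\theta,k)$, for the largest $k$ such that the $k$ smallest $T(X_i,\hat\theta)$ have sum at most $\alpha k$.

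\paragraph{Safeguard}
Algorithm~\ref{alg:safe} turns any procedure $\C$ into a procedure $\C^\sharp$. It uses the function $\theta\mapsto\FMR_\theta(\C)$, which is deterministic and known. The value of this function at $\hat\theta$ is the ideal parametric bootstrap estimate of the FMR.

\begin{algorithm}[ht]
Input: sample, level $\alpha$, procedure $\C$.\\
1. Let $\Theta_n=\{\theta:\|F_n-F_\theta\|_\infty\le\Delta_n\}$, where $\Delta_n^2=(32/n)\log(8n^2(n+1)^d/\alpha)$.\\
2. Let $\hat\rho=(1-n^{-2})\,\alpha/\max\{\alpha,\sup_{\theta\in\Theta_n}\FMR_\theta(\C)\}$, with $\sup\emptyset=0$.\\
Output: $\C^\sharp$, which returns the output of $\C$ with probability $\hat\rho$ and selects nothing otherwise.
\caption{Safeguard}\label{alg:safe}
\end{algorithm}

\paragraph{One-point procedure}
This procedure is designed for the case where $\K(\theta^*)$ is a single point. With $s=s(\theta)$ and $t=t(\theta)$, let
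\begin{gather*}
p=\partial_\tau^2m(\theta,t),\qquad \lambda_0=(t-\alpha)/s,\qquad \gamma=1/p-2\lambda_0,\qquad \nu_\theta=\ind\{T(\cdot,\theta)<t\}-s,\\
\omega_\theta=(\nu_\theta/p-\zeta_{\theta,t})/\gamma,\qquad e_\theta=\nabla s(\theta)-\E_\theta[\omega_\theta\psi_\theta],\qquad
\omega^+_\theta=\omega_\theta+e_\theta^\top I_\theta^{-1}\psi_\theta .
\end{gather*}
Here $p$ is the density of $T$ at $t$, $\lambda_0=a_\theta'(s)$ and $\gamma=sa_\theta''(s)$. We shall see that the best oracle selects a proportion close to $s+P_n\omega_\theta$. The function $\omega_\theta^+$ is the influence function for estimating $s(\theta)$ that is closest to $\omega_\theta$ in $L^2$. This leads to Algorithm~\ref{alg:one}.

\begin{algorithm}[ht]
Input: sample, level $\alpha$, an independent $U$ uniform on $[0,1]$.\\
1. Split the sample into two halves. Let $\hat\theta_i$ be the estimator computed on the half not containing $i$.\\
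2. Let $\hat k=\sum_{i=1}^n\{s(\hat\theta_i)+\omega^+_{\hat\theta_i}(X_i)\}$, and let $\C^0$ be the procedure $\C(\hat\theta,\lfloor\hat k+U\rfloor)$.\\
3. Let $\hat k'=\hat k-n\{\FMR_{\hat\theta}(\C^0)-\alpha\}/\lambda_0(\hat\theta)$.\\
Output: $\C_1=\C(\hat\theta,\lfloor\hat k'+U\rfloor)$.
\caption{One-point procedure}\label{alg:one}
\end{algorithm}

\paragraph{Two-point procedure}
When $u_0<u_1$, one has to choose between the thresholds $t_0$ and $t_1$. Let
\[
\chi_\theta=\zeta_{\theta,t_1(\theta)}-\zeta_{\theta,t_0(\theta)},\qquad
\chi_\theta^\perp=\chi_\theta-\E_\theta[\chi_\theta\psi_\theta]^\top I_\theta^{-1}\psi_\theta .
\]
The best oracle chooses $t_1$ when $P_n\chi_\theta$ is large. A procedure that is valid at all parameters can only use the part $\chi^\perp_\theta$ orthogonal to the score, as in Algorithm~\ref{alg:two}.

\begin{algorithm}[ht]
Input: sample, level $\alpha$, a constant $\varepsilon\in(0,1)$, an independent standard normal $U'$.\\
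1. Compute the estimator $\tilde\theta$ on the first $n_0=\lceil\varepsilon n\rceil$ items. A tilde denotes evaluation at $\tilde\theta$.\\
2. Let $\Xi=(n-n_0)^{-1/2}\sum_{i>n_0}\chi^\perp_{\tilde\theta}(X_i)+\varepsilon U'$.\\
3. For $w'\in[0,1]$, take the $(1-w')$-quantile of $\Xi$ when $\tilde\theta$ is held fixed and the $X_i$, $i>n_0$, follow $f_{\tilde\theta}$. Let $B=1$ if $\Xi$ exceeds it and $B=0$ otherwise. Let $\mathcal D(w')$ be the procedure that applies $z(\cdot,\tilde\theta,\tilde t_B)$ to all $n$ items, and let $\mathcal D^0=\mathcal D(\tilde w)$.\\
4. Let $w'$ be $\tilde w-\{\FMR_{\tilde\theta}(\mathcal D^0)-\alpha\}/\{\tilde\lambda(\tilde u_1-\tilde u_0)\}$ truncated to $[0,1]$, or $\tilde w$ if $\tilde u_0=\tilde u_1$.\\
Output: $\C_2=\mathcal D(w')$.
\caption{Two-point procedure}\label{alg:two}
\end{algorithm}

\section{Theoretical guarantees}\label{sec:th}

\subsection{Additional notation and assumptions}

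The following assumptions concern a fixed $\theta^*$. None of them is needed for FMR control by a safeguarded procedure. In this section, quantities without an argument are evaluated at $\theta^*$.

\begin{assumption}\label{a1}
There are a ball $\mathcal B\subset\Theta$ centered at $\theta^*$ and a function $G\ge1$ with the following properties. For all $x$ and $q$, the map $\theta\mapsto\log(\pi_qf_{\phi_q}(x))$ is $C^3$ on $\mathcal B$, with derivatives of orders $1$ to $3$ bounded by $G(x)$. Moreover, $\int G^\beta\sup_{\theta\in\mathcal B}f_\theta<\infty$ for all $\beta\ge1$.
\end{assumption}

\begin{assumption}\label{a2}
The matrix $I=I_{\theta^*}$ is invertible. If $\|F_{\theta_j}-F_{\theta^*}\|_\infty\to0$, then $\theta_j\to\theta^*$ up to relabelling.
\end{assumption}

\begin{assumption}\label{a3}
For $\theta\in\mathcal B$, the variable $T(X,\theta)$ has no atom and the $\ell_q(X,\theta)$ are almost surely distinct. The sets $\{\ell_q(\cdot,\theta)\ge c\}$ and $\{\ell_q(\cdot,\theta)\ge\ell_{q'}(\cdot,\theta)\}$, for $\theta\in\mathcal B$ and $c\in\R$, form a VC family.
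\end{assumption}

The first two are regularity conditions for likelihood estimation. The third is close to Assumptions 1 and 4 of \cite{MRRS}. The next definition replaces their Lipschitz conditions on the law of $T$.

\begin{definition}[Regular threshold]
A threshold $t$ is regular if $m$ is $C^2$ near $v^*=(\theta^*,t)$, if $\partial^2_\tau m(v^*)>0$, and if each class $q$ is
\begin{itemize}
\item either \emph{present}: $\P_{\theta^*}(z(X,v^*)=q)>0$;
\item or \emph{absent}: $\max_jg_j(x,v)-g_q(x,v)$ is bounded away from $0$, over all $x$ and all $v$ near $v^*$.
\end{itemize}
\end{definition}

At a regular threshold, let
\[
J=\nabla^2m(v^*)-\sum_{q=1}^Q\int_{\{z(x,v^*)=q\}}\nabla_v^2\big(g_q(x,v)f_\theta(x)\big)\Big|_{v=v^*}dx,\qquad
\Gamma=J_{\theta\theta}-J_{\theta\tau}J_{\tau\theta}/p .
\]
Both matrices are positive semidefinite, see \eqref{D}. The matrix $\Gamma$ measures the cost of ranking and labelling with a wrong parameter.

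\begin{definition}[Regimes]
Let $\alpha<\bar\alpha$.
\begin{itemize}
\item The \emph{one-point regime} holds if $\K=\{s\}$, the threshold $t$ is regular, and $\gamma>0$. We then set
\[
\kappa_1=\frac{\tr(\Gamma I^{-1})+\gamma\,e^\top I^{-1}e}{2(t-\alpha)}.
\]
\item The \emph{two-point regime} holds if $\K=\{u_0,u_1\}$ with $u_0<\bar s<u_1$. With $\varsigma^2=\E_{\theta^*}\chi^2$ and $\varsigma_\perp^2=\E_{\theta^*}(\chi^\perp)^2$, we then set
\[
\kappa_2=(\varsigma-\varsigma_\perp)\,\varphi(\Phi^{-1}(w))/\lambda .
\]
\end{itemize}
\end{definition}

\subsection{Results}

\begin{theorem}[Exact control]\label{th:safe}
For every procedure $\C$, every $n\ge1$ and every $\theta\in\Theta$, we have $\FMR_\theta(\C^\sharp)\le\alpha$ and
\[
0\le N_\theta(\C)-N_\theta(\C^\sharp)\le\frac2n+\frac n\alpha\sup\big\{(\FMR_{\theta'}(\C)-\alpha)_+:\|F_{\theta'}-F_\theta\|_\infty\le2\Delta_n\big\}.
\]
\end{theorem}

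\begin{theorem}[Rates for the plug-in procedure]\label{th:pi}
Let $\alpha_c<\alpha<\bar\alpha$.
\begin{itemize}
\item[(i)] Suppose only that $T(X,\theta^*)$ has no atom and that, near $\theta^*$, $|\ell_q(x,\theta)-\ell_q(x,\theta^*)|\le G(x)|\theta-\theta^*|$ for all $q$, with $\E_{\theta^*}G<\infty$. There is a constant $C$ such that, for any estimator $\hat\theta$, all $n$ and all small $\epsilon$,
\[
\max\big\{\FMR_{\theta^*}(\PI)-\alpha,\ s-N_{\theta^*}(\PI)/n\big\}\le C(\epsilon+n^{-1/2})+\eta(\epsilon).
\]
\item[(ii)] Suppose that Assumptions~\ref{a1}--\ref{a3} hold and that $t$ is regular. With the likelihood estimator,
\[
\FMR_{\theta^*}(\PI)=\alpha+O(1/n),\quad \mFMR_{\theta^*}(\PI)=\alpha+O(1/n),\quad N_{\theta^*}(\PI)=ns+O(1).
\]
The safeguarded procedure has FMR at most $\alpha$ for all $n$ and $\theta$. There is a constant $C$ such that, for all $n$ and every procedure $\C$ with $\mFMR_{\theta^*}(\C)\le\alpha$,
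\[
N_{\theta^*}\big((\PI)^\sharp\big)\ge N_{\theta^*}(\C)-C .
\]
\end{itemize}
\end{theorem}

We now turn to the benchmark $N_n^*$. By Theorem~\ref{th:safe}, the procedures in the next statement also control the FMR for all $n$ and $\theta$.

\begin{theorem}[Upper bounds on the regret]\label{th:up}
Let Assumptions~\ref{a1}--\ref{a3} hold.
\begin{itemize}
\item[(i)] For every $\alpha\in(0,1)$, $\Reg_{\theta^*}(\C_2^\sharp)=O(\sqrt n)$. This regret tends to $0$ if $\alpha>\bar\alpha$.
\item[(ii)] In the one-point regime, $\Reg_{\theta_n}(\C_1^\sharp)\to\kappa_1$ for every sequence $\theta_n\to\theta^*$.
\item[(iii)] In the two-point regime, $\limsup_n n^{-1/2}\Reg_{\theta^*}(\C_2^\sharp)\le\kappa_2+C\varepsilon$, where $C$ does not depend on $\varepsilon$.
\end{itemize}
\end{theorem}

\begin{theorem}[Lower bounds on the regret]\label{th:low}
Let Assumptions~\ref{a1}--\ref{a3} hold. Let $\C^{(n)}$ be procedures with $\FMR_\theta(\C^{(n)})\le\alpha$ for all $\theta$ in a neighborhood of $\theta^*$.
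\begin{itemize}
\item[(i)] In the one-point regime, $\displaystyle\lim_{M\to\infty}\liminf_n\sup_{|\theta-\theta^*|\le M/\sqrt n}\Reg_\theta(\C^{(n)})\ge\kappa_1$.
\item[(ii)] In the two-point regime, $\liminf_nn^{-1/2}\Reg_{\theta^*}(\C^{(n)})\ge\kappa_2$.
\end{itemize}
\end{theorem}

\begin{remark}
The regime need not be known. Run $\C_1$ if $u_0(\hat\theta)=u_1(\hat\theta)<1$ and $\C_2$ otherwise, then apply the safeguard. By Lemmas~\ref{lem:est} and~\ref{lem:cont}, in either regime the wrong branch has probability smaller than any power of $1/n$. This single procedure therefore satisfies both (ii) and (iii) of Theorem~\ref{th:up}.
\end{remark}

\section{Gaussian mixtures}\label{sec:gauss}

\begin{proposition}\label{pr:gen}
Consider mixtures of $Q$ distinct Gaussian components in $\R^d$, with unknown positive weights, unknown means, and either unrestricted covariance matrices or one common covariance matrix.
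\begin{itemize}
\item[(i)] Assumptions~\ref{a1}--\ref{a3} hold at every $\theta^*$.
\item[(ii)] The threshold $t$ is regular for Lebesgue-almost every $(\theta^*,\alpha)$ with $\alpha_c<\alpha<\bar\alpha$. For $Q=2$ with a common covariance, it is regular for all such pairs.
\item[(iii)] If $\alpha<1-1/Q$ and $\mFMR_\theta(\C)\le\alpha$ for all $\theta$, then $\C$ almost surely selects nothing.
\end{itemize}
\end{proposition}

By (iii), the impossibility suspected by \cite{MRRS} does hold for the marginal criterion, although it fails for the FMR. The next example shows that both regimes occur.

\begin{proposition}\label{pr:sym}
In the model $\frac12\mathcal N(\theta,\mathrm{Id})+\frac12\mathcal N(-\theta,\mathrm{Id})$, $\theta\in\R^d\setminus\{0\}$, Assumptions~\ref{a1}--\ref{a3} hold and $\bar\alpha=\Phi(-|\theta^*|)$. There is $\alpha_1\in(0,\bar\alpha]$, with $\alpha_1<\bar\alpha$ if and only if $\bar\alpha<1/4$, such that:
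\begin{itemize}
\item[(i)] for $\alpha<\alpha_1$, the two-point regime holds and $\kappa_2>0$;
\item[(ii)] for $\alpha_1<\alpha<\bar\alpha$, the one-point regime holds and
\[
\kappa_1=\kappa_1'+(d-1)\,\frac{2p\,t^2(1-t)^2}{(t-\alpha)\,\E_{\theta^*}\tanh^2(X^\top\theta^*)},
\]
where $\kappa_1'\ge0$ is the constant for $d=1$ and the same $|\theta^*|$.
\end{itemize}
\end{proposition}

In case (ii), $N_n^*-ns$ converges to a constant that does not depend on $d$, by \eqref{Nstar}. For large $d$, Theorem~\ref{th:low} thus shows that no valid procedure has $N_\theta\ge ns(\theta)-o(1)$ uniformly near $\theta^*$. In this sense the rate in Theorem~\ref{th:pi}(ii) cannot be improved.

\section{Conclusion and discussion}\label{sec:disc}

FMR control at every parameter is compatible with optimality at the regular ones. Relative to the marginal benchmark it costs a bounded number of items. Relative to the FMR benchmark, the cost depends on the contact set of the error curve. In the two-point regime, the realized error proportion of an optimal procedure does not concentrate around $\alpha$, as \cite{NW} observed in multiple testing. A user who wants a stable output should then prefer the safeguarded plug-in procedure.

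Only the control is exact. The rate $1/n$ and the constants are asymptotic statements for fixed $d$ and $Q$, and they require likelihood regularity, which \eqref{old} does not. The constant $\kappa_2$ is approached as $\varepsilon\to0$. Outside the two regimes, for instance with three contact points, we prove the bound $O(\sqrt n)$ but no constant. Finally, the safeguard maximizes a bootstrap FMR over a confidence set, and we make no claim about its computational cost.

\appendix

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{th:safe}}

The Vapnik--Chervonenkis inequality \citep[Theorem 12.5]{DGL}, applied to lower orthants, gives
\[
\P_\theta(\theta\notin\Theta_n)\le8(n+1)^de^{-n\Delta_n^2/32}=\alpha/n^2.
\]
On $\{\theta\in\Theta_n\}$, $\hat\rho$ is at most the constant $(1-n^{-2})\alpha/\max\{\alpha,\FMR_\theta(\C)\}$. Hence
\[
\FMR_\theta(\C^\sharp)=\E_\theta[\hat\rho\FMP_\theta(\C)]\le(1-n^{-2})\alpha+\alpha/n^2=\alpha .
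\]
On the same event, every $\theta'\in\Theta_n$ satisfies $\|F_{\theta'}-F_\theta\|_\infty\le2\Delta_n$, and
\[
1-\hat\rho\le n^{-2}+\sup_{\theta'\in\Theta_n}(\FMR_{\theta'}(\C)-\alpha)_+/\alpha.
\]
The second claim follows, since $N_\theta(\C)-N_\theta(\C^\sharp)=\E_\theta[(1-\hat\rho)|S|]$. \qed

\subsection{Preliminary steps}\label{sec:prelim}

\paragraph{Conventions}
Unless stated otherwise, the data are drawn under $\theta=\theta_n$, an arbitrary sequence tending to $\theta^*$. A bound or a limit that holds for all such sequences holds uniformly on any shrinking neighborhoods of $\theta^*$. By Assumption~\ref{a2}, it therefore applies to the supremum in Theorem~\ref{th:safe}.

An event is \emph{negligible} if its probability is $O(n^{-\beta})$ for all $\beta$. We write $A_n=O_L(b_n)$ if, after modification on a negligible event, $A_n/b_n$ is bounded in every $L^\beta$. We write $o_L(b_n)$ if moreover $A_n/b_n\to0$ in probability, and hence in every $L^\beta$. Negligible events do not affect the expectations below, which involve variables with polynomially bounded $L^2$ norms.

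Replacing $G$ by a constant multiple of a power of $G$, we may assume that it bounds the derivatives of orders $1$ to $3$ of $g_j$, $\log f_\theta$ and $\log(1-\ell_q)$, and that $Gf_\theta$ bounds those of $f_\theta$ and $g_jf_\theta$, for $\tau\in[0,2]$. Outside a negligible event, $\max_iG(X_i)\le n^{1/8}$.

\begin{lemma}\label{lem:est}
After relabelling, $\hat\theta-\theta=I_\theta^{-1}P_n\psi_\theta+O_L(1/n)$.
\end{lemma}

Relabelling an estimator does not change the criteria of our procedures. In the analysis we relabel each estimator, and replace it by $\theta$ on the negligible event where its error exceeds $n^{-1/3}$. This event depends only on the items used by that estimator.

\paragraph{Empirical processes}
Let $\G_nH=\sqrt n(P_nH-\E_\theta H)$ and $W_n=\sup_y|\G_n\ind\{T(\cdot,\theta)<y\}|$. For a VC family $\mathcal A$, a function $H$ and $\beta\ge2$, Theorem 2.14.1 of \cite{vW} gives
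\begin{equation}\label{max}
\Big\|\sup_{A\in\mathcal A}|\G_n(H\ind_A)|\Big\|_\beta\le C(\beta,\mathcal A)\,\|H(X)\|_\beta .
\end{equation}
In particular, each moment of $W_n$ is bounded by a universal constant.

Let $v^*=(\theta^*,\tau^*)$ with $\tau^*\ge0$, and let $\delta_n\to0$. Let $E_n$ be the set where the two largest gains at $v^*$ differ by at most $2\delta_nG$. Then $\ind_{E_n}\to0$ almost everywhere. Off $E_n$, $z(x,v^*)$ is the unique maximizer of the gains at each $v'=(\theta',\tau')$ with $|v'-v^*|\le\delta_n$. For $|H|\le G$, applying \eqref{max} to $H\ind_{E_n}$ yields
\begin{equation}\label{equi}
\sup_{|v'-v^*|\le\delta_n}\Big\{\big|\G_nH(\ind_{z(\cdot,v')=j}-\ind_{z(\cdot,v^*)=j})\big|+\big|\G_nH\ind_{T(\cdot,\theta')=\tau'}\big|\Big\}=o_L(1).
\end{equation}

\paragraph{A bound for arbitrary procedures}
Let $u=|S|/n>0$ and $T=T(\cdot,\theta)$. For every $\tau$, each label has error probability at least $\tau-(\tau-T)_+$. Therefore
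\begin{equation}\label{basic}
\FMP_\theta\ge\tau-\frac{P_n(\tau-T)_+}u=\tau-\frac{m(\theta,\tau)}u-\frac{V_n(\tau,u)}{\sqrt n},\qquad
V_n(\tau,u)=\frac1u\int_0^{\tau_+}\G_n\ind\{T<y\}\,dy .
\end{equation}
Taking $\tau=\tau_\theta(u)$ gives
\begin{equation}\label{basic2}
\FMP_\theta\ge a_\theta(u)-n^{-1/2}V_n(\tau_\theta(u),u).
\end{equation}

\paragraph{Expansion for ranking procedures}
Suppose that $\alpha_c<\alpha<\bar\alpha$ and that $t(\theta^*)$ is regular. Evaluate $s$, $t$, $p$, $\lambda_0$, $\nu$ and $\zeta=\zeta_{\theta,t}$ at $\theta$, and let $v=(\theta,t)$. For any procedure, put
\[
\xi=(|S|-ns)/\sqrt n,\qquad Y=n(\FMP_\theta-\alpha)-\lambda_0(|S|-ns)+\sqrt n\,\G_n\zeta .
\]
Then
\begin{equation}\label{EY}
\E_\theta Y=n(\FMR_\theta-\alpha)-\lambda_0(N_\theta-ns).
\end{equation}
Let $z_i=\widehat Z_i\ind\{i\in S\}$ and $R=\min_\sigma\sum_i(\max_jg_j-g_{\sigma(z_i)})(X_i,v)$, with $\sigma(0)=0$. We have $|S|\FMP_\theta=t|S|-nP_n(t-T)_++R$ and $m(v)=\lambda_0s^2$. Substituting gives the exact identity
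\begin{equation}\label{ident}
(|S|/n)\,Y=R-\lambda_0\xi^2+\xi\,\G_n\zeta .
\end{equation}

\begin{lemma}\label{lem:rank}
The functions $a_\theta(u)$ and $s(\theta)$ are $C^2$ near $(\theta^*,s(\theta^*))$ and $\theta^*$ respectively. Let $\bar\theta$ and $k$ be random, with $h=\sqrt n(\bar\theta-\theta)=O_L(1)$ and $(k-ns)/\sqrt n=O_L(1)$. For the procedure $\C(\bar\theta,k)$:
\begin{itemize}
\item[(i)] the $k$-th smallest $T(X_i,\bar\theta)$ is $t+O_L(n^{-1/2})$, and the identity permutation is optimal outside a negligible event;
\item[(ii)] $sY=\frac12h^\top\Gamma h+(\xi-\G_n\nu)^2/(2p)-\lambda_0\xi^2+\xi\,\G_n\zeta+o_L(1)$;
\item[(iii)] $n^{-1}\sum_{i\in S}\nabla\ell_{z_i}(X_i,\theta)=b_n+O_L(n^{-1/2})$ for a bounded deterministic sequence $b_n$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem~\ref{th:pi}}

\paragraph{Step 1: the number of selected items}
The sum of the $k$ smallest $T(X_i,\hat\theta)$, divided by $n$, equals $\max_{\tau\in[0,1]}\{\tau k/n-P_n(\tau-T(\cdot,\hat\theta))_+\}$. By \eqref{dual}, it is within $|\hat\theta-\theta|P_nG+W_n/\sqrt n$ of $(k/n)a_\theta(k/n)$, for all $k$.

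The function $u(a_\theta(u)-\alpha)$ is convex, negative at $s/2$ and zero at $s$. For some $c>0$, it is thus at most $-c(s-u)$ on $[s/2,s]$ and at least $c(u-s)$ on $[s,1]$. Hence the size $k$ of the plug-in selection satisfies
\begin{equation}\label{kpi}
|k/n-s|\le C\big(|\hat\theta-\theta|P_nG+W_n/\sqrt n+1/n\big).
\end{equation}

\paragraph{Step 2: proof of (i)}
Take $\theta=\theta^*$; Step 1 then uses only the hypotheses of (i). Let $\Omega=\{|\hat\theta-\theta^*|<\epsilon\}$, after relabelling. By \eqref{kpi}, $\E[|k/n-s|\ind_\Omega]\le C(\epsilon+n^{-1/2})$, which gives the bound on $N_{\theta^*}$. By Markov's inequality, $\P(\Omega,\,k<ns/2)$ is of the same order. On $\Omega\cap\{k\ge ns/2\}$ we have $\FMP_{\theta^*}\le\alpha+2\epsilon P_nG/s$. This gives the bound on the FMR.

\paragraph{Step 3: proof of (ii)}
By \eqref{kpi} and Lemma~\ref{lem:est}, Lemma~\ref{lem:rank} applies. When $k<n$, maximality of $k$ gives $|\sum_{i\in S}T(X_i,\hat\theta)-\alpha k|\le1$. Hence
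\[
k(\FMP_\theta-\alpha)=\sum_{i\in S}\big(\ell_{z_i}(X_i,\hat\theta)-\ell_{z_i}(X_i,\theta)\big)+O_L(1)=n\,b_n^\top I_\theta^{-1}P_n\psi_\theta+O_L(1).
\]
The leading term is centered and $n/k=1/s+O_L(n^{-1/2})$. So $\E[k(\FMP_\theta-\alpha)]=O(1)$ and $\FMR_\theta=\alpha+O(1/n)$. Since $Y=O_L(1)$, \eqref{EY} gives $N_\theta=ns+O(1)$, and the claim on the mFMR follows.

These bounds hold for all $\theta_n\to\theta^*$, so the safeguard costs $O(1)$ items. We conclude with Lemma~\ref{lem:or}(i). \qed

\subsection{Proof of Theorems~\ref{th:up}(ii) and~\ref{th:low}(i)}

In the one-point regime, completing the square in Lemma~\ref{lem:rank}(ii) gives
\begin{equation}\label{square}
sY=\Lambda+\tfrac12h^\top\Gamma h+\tfrac\gamma2(\xi-\G_n\omega_\theta)^2+o_L(1),\qquad
\Lambda=\frac{(\G_n\nu)^2}{2p}-\frac\gamma2(\G_n\omega_\theta)^2 .
\end{equation}
We have $\E\Lambda/s\to\lambda_0\kappa_0$, where $\kappa_0=\{s(1-s)/p-\gamma\E\omega^2\}/\{2(t-\alpha)\}$. Here and below, limits are evaluated at $\theta^*$.

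\paragraph{Step 1: localization}
For large $n$, every procedure satisfies
\begin{equation}\label{loc}
Y\ge c\,\xi^2-CW_n^2,
\end{equation}
with fixed $c,C>0$. To see this, let $u=|S|/n$ and let $L$ be the tangent to $a_\theta$ at $s$. Since $0\notin\K(\theta^*)$, there is $u_*\in(0,s/2)$ such that $L\le-c$ on $[0,u_*]$. For $u\le u_*$, we use $\FMP_\theta\ge0$ to get $Y\ge cn-C\sqrt nW_n$.

On $[u_*,1]$ we have $a_\theta(u)-L(u)\ge c(u-s)^2$. Near $s$ this follows from $\gamma>0$. Elsewhere it follows from $\K(\theta^*)=\{s\}$ and the uniform convergence of $a_\theta$, a consequence of \eqref{dual}. Since $\tau_\theta$ is Lipschitz near $s$, we also have $|V_n(\tau_\theta(u),u)-\G_n\zeta|\le C|u-s|W_n$ on $[u_*,1]$. We now apply \eqref{basic2}. In both cases $Y\ge c\xi^2-C|\xi|W_n$, which implies \eqref{loc}.

\paragraph{Step 2: the oracle}
Replacing a procedure by $\C(\theta,|S|)$ does not increase $Y$. Use \eqref{square} on $\{|\xi|\le M\}$, after truncating $|S|$, and use \eqref{loc} on the complement. This gives $Y\ge\min\{\Lambda/s+o_L(1),\,cM^2-CW_n^2\}$. Letting $n$ and then $M$ tend to infinity, we get $\liminf\E Y\ge\lambda_0\kappa_0$. By \eqref{EY}, $N_n^*(\theta)\le ns-\kappa_0+o(1)$.

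Conversely, fix $\delta>0$ and consider $\C(\theta,\lfloor ns+nP_n\omega_\theta-\kappa_0-\delta+U\rfloor)$. It has $N_\theta=ns-\kappa_0-\delta+o(1)$. By \eqref{EY} and \eqref{square}, $n(\FMR_\theta-\alpha)\to-\lambda_0\delta<0$. Therefore
\begin{equation}\label{Nstar}
N_n^*(\theta)=ns(\theta)-\kappa_0+o(1).
\end{equation}

\paragraph{Step 3: the upper bound}
By construction, $\E_{\theta'}\omega^+_{\theta'}=0$ and $\E_{\theta'}[\omega^+_{\theta'}\psi_{\theta'}]=\nabla s(\theta')$. So the function $\theta\mapsto s(\theta')+\E_\theta\omega^+_{\theta'}-s(\theta)$ and its gradient vanish at $\theta'$. By dominated convergence, its Hessian tends to a fixed matrix $H$ as $\theta,\theta'\to\theta^*$. Conditioning each half of the sample on the other, Lemma~\ref{lem:est} gives
\[
\E\hat k-ns\to c_1:=\tr(HI^{-1}),\qquad (\hat k-ns)/\sqrt n=\G_n\omega_\theta^++o_L(1).
\]
Thus $\C^0$ has $\xi-\G_n\omega_\theta=e^\top I^{-1}\G_n\psi_\theta+o_L(1)$, and \eqref{square} gives $\E Y\to\lambda_0(\kappa_0+\kappa_1)$. By \eqref{EY},
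\[
n(\FMR_\theta(\C^0)-\alpha)\to\lambda_0(c_1+\kappa_0+\kappa_1).
\]
This limit is the same for all $\theta_n\to\theta^*$, so $\hat k'=\hat k-(c_1+\kappa_0+\kappa_1)+o_L(1)$. For $\C_1$, the limit of $\E Y$ is therefore unchanged, while $N_\theta=ns-\kappa_0-\kappa_1+o(1)$. By \eqref{EY}, $\FMR_\theta(\C_1)=\alpha+o(1/n)$. The safeguard then costs $o(1)$ items, and \eqref{Nstar} proves Theorem~\ref{th:up}(ii).

\paragraph{Step 4: reduction to a ranking procedure}
Let $h$ now be drawn from a prior with finite support, and the data from $\theta_h=\theta^*+h/\sqrt n$. A subscript $h$ denotes evaluation at $\theta_h$. By Assumption~\ref{a1} the model is locally asymptotically normal, so these finitely many laws are mutually contiguous.

Let $\bar\E$ denote expectation given the data and the auxiliary variables. Let $\bar h$ and $\Sigma_n$ be the posterior mean and covariance of $h$, and $\bar\theta=\theta^*+\bar h/\sqrt n$. Write $\C=\C^{(n)}$, $k=|S|$ and $\bar\C=\C(\bar\theta,k)$. We seek a lower bound on $\liminf\E Y_h(\C)$, so we may pass to a subsequence along which this expectation is bounded. We claim that
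\begin{equation}\label{reduc}
\bar\E\,Y_h(\C)\ge\bar\E\,Y_h(\bar\C)-o_P(1).
\end{equation}

By \eqref{loc} and \eqref{ident}, $\xi_h$ and $R_h$ are $O_P(1)$ for each $h$. By truncation, Lemma~\ref{lem:rank} applies to $\bar\C$, with remainders in probability. Let $\sigma_h$ be the optimal permutation for $\C$ at $\theta_h$. The largest gain at $v^*=(\theta^*,t(\theta^*))$ is almost surely unique. Hence $R_h=o_P(n)$ implies that $\sigma_h(z_i)=z(X_i,v^*)$ for all but $o_P(n)$ items. The same holds for the decisions $\bar z_i$ of $\bar\C$.

Relabel $\C$ by $\sigma_{h_0}$, for one fixed $h_0$ in the support. Then $z_i=\bar z_i$ for all but $o_P(n)$ items, and with probability tending to one, every $\sigma_h$ fixes all present classes. Let $\bar\tau$ be the $k$-th smallest $T(X_i,\bar\theta)$. Both procedures select $k$ items, so
\[
\frac kn\big(Y_h(\C)-Y_h(\bar\C)\big)\ge\sum_i\big(g_{\bar z_i}-g_{\sigma_h(z_i)}\big)(X_i,\theta_h,\bar\tau).
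\]
Note that $\bar z_i$ maximizes the gains at $(\bar\theta,\bar\tau)$. With probability tending to one, each term falls in one of two cases.
\begin{itemize}
\item If $z_i$ is an absent class, so is $\sigma_h(z_i)$. The term is at least $c-CG(X_i)/\sqrt n\ge0$.
\item Otherwise $\sigma_h(z_i)=z_i$ for all $h$. By a Taylor expansion around the posterior mean $\bar\theta$, the posterior expectation of the term is at least $-CG(X_i)n^{-1}\ind\{z_i\ne\bar z_i\}$.
\end{itemize}
By the Cauchy--Schwarz inequality, the latter bounds sum to $o_P(1)$. This proves \eqref{reduc}.

\paragraph{Step 5: the lower bound}
We have $\sqrt n(s(\theta_h)-s(\theta^*))\to h^\top\nabla s$ and $\sqrt n\,\E_{\theta_h}\omega_{\theta^*}\to h^\top\E[\omega\psi]$, and $\omega_{\theta_h}\to\omega_{\theta^*}$ in $L^2$. So the variable $\xi-\G_n\omega_\theta$ at $\theta_h$ equals its value at $\theta^*$ minus $e^\top h$, up to $o_P(1)$. A posterior mean square is at least the posterior variance. Hence \eqref{square} and \eqref{reduc} give
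\[
s\,\bar\E\,Y_h(\C)\ge\bar\E\Lambda_h+\tfrac12\tr\big((\Gamma+\gamma ee^\top)\Sigma_n\big)-o_P(1).
\]
By \eqref{loc}, the negative part of the left side is bounded in $L^2$. So are the two main terms on the right. We may therefore take expectations, with an error $o(1)$.

Now $\E\tr((\Gamma+\gamma ee^\top)\Sigma_n)$ is a Bayes risk for a quadratic loss. The finitely many likelihood ratios converge jointly in law, so it tends to the Bayes risk in the experiment $\mathcal N(h,I^{-1})$. By discretizing diffuse Gaussian priors, this limit can be made arbitrarily close to the minimax value $\tr((\Gamma+\gamma ee^\top)I^{-1})$; see \citet[Chapter 8]{vdV}.

Thus for each $\delta>0$, some finite prior has $\liminf\E Y_h(\C)\ge\lambda_0(\kappa_0+\kappa_1-\delta)$. By validity and \eqref{EY}, $ns(\theta_h)-N_{\theta_h}\ge\E_{\theta_h}Y_h/\lambda_0(\theta_h)$ for each $h$. Averaging over the prior and using \eqref{Nstar} proves Theorem~\ref{th:low}(i). \qed

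\subsection{Proof of Theorems~\ref{th:up}(i), (iii) and~\ref{th:low}(ii)}

In this subsection, quantities without an argument or a tilde are evaluated at $\theta^*$.

\begin{lemma}\label{lem:cont}
Near $\theta^*$, $\bar s(\theta)\ge\bar s-C|\theta-\theta^*|$. In the two-point regime, the functions $u_j$, $t_j$, $\lambda$ and $w$ are continuous at $\theta^*$, and $\bar s(\cdot)$ has a $C^1$ local minorant that agrees with it at $\theta^*$. In the one-point regime, $u_0(\theta)=u_1(\theta)<1$ near $\theta^*$.
\end{lemma}

\begin{lemma}\label{lem:thr}
For $j\in\{0,1\}$, apply $z(\cdot,\tilde\theta,\tilde t_j)$ to all items, and let $\tilde a_j=a_{\tilde\theta}(\tilde u_j)$. Then $|S|/n-\tilde u_j$ and $\FMP_\theta-\tilde a_j$ are $O_L(n^{-1/2})$. In the two-point regime there are fixed vectors $b_j,b_j'$ such that, with $\tilde h=\sqrt n(\tilde\theta-\theta)$,
\begin{align*}
\sqrt n(|S|/n-\tilde u_j)&=\G_n\ind\{T<t_j\}+b_j^\top\tilde h+o_L(1),\\
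\sqrt n(\FMP_\theta-\tilde a_j)&=\lambda\,\G_n\ind\{T<t_j\}-\G_n\zeta_{\theta^*,t_j}+(b_j')^\top\tilde h+o_L(1).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:coin}
Let $w'\in[0,1]$ be a function of $\tilde\theta$. Then $\P_\theta(B=1\mid\tilde\theta)-w'=O_L(n^{-1/2})$. In the two-point regime, if $w'\to w$ in probability, then $\sqrt n\,\E_\theta(B-w')$ has a limit that depends neither on $(\theta_n)$ nor on $w'$.
\end{lemma}

\paragraph{Step 1: every level}
Let $\delta=(\tilde u_1-\tilde u_0)(\P_\theta(B=1\mid\tilde\theta)-\tilde w)$. By definition of the contact points,
\begin{equation}\label{mix}
\E[\tilde u_B\mid\tilde\theta]=\bar s(\tilde\theta)+\delta,\qquad
\E[\tilde a_B\mid\tilde\theta]=\min\{\alpha,\bar\alpha(\tilde\theta)\}+\tilde\lambda\delta .
\end{equation}
For $\mathcal D^0$, Lemma~\ref{lem:coin} gives $\delta=O_L(n^{-1/2})$. Since $\bar\alpha(\cdot)$ is Lipschitz, Lemma~\ref{lem:thr} yields $\FMR_\theta(\mathcal D^0)=\min\{\alpha,\bar\alpha(\theta)\}+O(n^{-1/2})$.

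The correction in Algorithm~\ref{alg:two} is made only when $\alpha<\bar\alpha(\tilde\theta)$, and $\tilde\lambda\ge\alpha$. So $\delta=O_L(n^{-1/2})$ for $\C_2$ as well. With Lemma~\ref{lem:cont}, we obtain
\[
\FMR_\theta(\C_2)\le\alpha+O(n^{-1/2}),\qquad N_{\theta^*}(\C_2)\ge n\bar s-O(\sqrt n).
\]
Theorem~\ref{th:safe} and Lemma~\ref{lem:or}(iii) give a regret of $O(\sqrt n)$. If $\alpha>\bar\alpha$, then $\C_2$ selects all items outside a negligible event, and its FMR tends to $\bar\alpha<\alpha$. The regret of $\C_2^\sharp$ is then $O(1/n)$. This proves Theorem~\ref{th:up}(i).

\paragraph{Step 2: expansion in the two-point regime}
Suppose that $w'=\tilde w+(c+o_L(1))/\sqrt n$. Given $\tilde\theta$, the function $\chi^\perp_{\tilde\theta}$ has mean $O(|\tilde\theta-\theta|^2)$ under $\P_\theta$, and it converges to $\chi^\perp$ in $L^2$. So $\Xi$, $\tilde h$ and the empirical terms in Lemma~\ref{lem:thr} have a joint centered Gaussian limit. In this limit, $\Xi$ is independent of $\tilde h$, has variance $\varsigma_\perp^2+\varepsilon^2$, and has covariance $\sqrt{1-\varepsilon}\,\varsigma_\perp^2$ with $\G_n\chi$. Writing $\varphi_w=\varphi(\Phi^{-1}(w))$, we get
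\[
\E[B\tilde h]\to0,\qquad \E[\G_n\zeta_{\theta^*,t_B}]=\E[B\,\G_n\chi]\to\varsigma_\varepsilon\varphi_w,\qquad
\varsigma_\varepsilon=\frac{\sqrt{1-\varepsilon}\,\varsigma_\perp^2}{\sqrt{\varsigma_\perp^2+\varepsilon^2}}\ge\varsigma_\perp-C\varepsilon .
\]
Combine this with \eqref{mix} and Lemmas~\ref{lem:thr} and~\ref{lem:coin}. For a constant $c_2$ that depends neither on $c$ nor on $(\theta_n)$,
\begin{equation}\label{two}
\begin{aligned}
\sqrt n\big(N_\theta/n-\E\bar s(\tilde\theta)\big)&\to(u_1-u_0)c+c_2,\\
\sqrt n(\FMR_\theta-\alpha)&\to\lambda\{(u_1-u_0)c+c_2\}-\varsigma_\varepsilon\varphi_w .
\end{aligned}
\end{equation}
The procedure $\mathcal D^0$ has $c=0$. The correction in Algorithm~\ref{alg:two} therefore picks the value of $c$ for which the second limit is $0$. The first limit is then $\varsigma_\varepsilon\varphi_w/\lambda$, and the safeguard costs $o(\sqrt n)$ items. At $\theta=\theta^*$, Lemmas~\ref{lem:est} and~\ref{lem:cont} give $\E\bar s(\tilde\theta)\ge\bar s-o(n^{-1/2})$. Hence
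\begin{equation}\label{ach}
N_{\theta^*}(\C_2^\sharp)\ge n\bar s+\sqrt n\,\varsigma_\varepsilon\varphi_w/\lambda-o(\sqrt n).
\end{equation}

An oracle can take $\tilde\theta=\theta^*$ and use $\chi$ in place of $\chi^\perp$. At $\theta=\theta^*$ it has $\P(B=1)=w'$, and \eqref{two} holds with $\varsigma$ in place of $\varsigma_\perp$. Choose $c$ so that the second limit equals $-\varepsilon$, and let $\varepsilon\to0$. This gives
\begin{equation}\label{orach}
N_n^*(\theta^*)\ge n\bar s+\sqrt n\,\varsigma\varphi_w/\lambda-o(\sqrt n).
\end{equation}

\paragraph{Step 3: converse at $\theta^*$}
Take $\theta=\theta^*$ and any procedures with $\FMR_{\theta^*}\le\alpha$. We bound $\limsup(N_{\theta^*}-n\bar s)/\sqrt n$ by a nonnegative constant. So we may pass to a subsequence that attains this limit and assume $N_{\theta^*}\ge n\bar s$.

Let $u=|S|/n$. Then $\E[\FMP-L(u)]\le0$, and \eqref{line} below shows that $\FMP-L(u)\to0$ in $L^1$. With \eqref{basic2}, and with $\FMP\ge0$ for small $u$, this forces the distance from $u$ to $\K$ to tend to $0$ in probability. Let $B$ now be the index of the contact point nearest to $u$. Then $\FMP-a(u_B)\to0$ in probability. Since $\E u\to\bar s$, we have $\E B\to w$.

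Let $t_L(u)=L(u)+\lambda u$. Near a contact point $u_j>0$, the map $u\mapsto V_n(t_L(u),u)$ is $CW_n$-Lipschitz. It is also bounded by $2\sup_{y\le2u}|\G_n\ind\{T<y\}|$, which is small for small $u$ by \eqref{max}. Hence $V_n(t_L(u),u)=\G_n\zeta_{\theta^*,t_0}+B\,\G_n\chi+o_L(1)$. Taking expectations in \eqref{line},
\[
\lambda(N_{\theta^*}-n\bar s)/\sqrt n\le\E[B\,\G_n\chi]+o(1).
\]
Along a subsequence, $(B,\G_n\chi,\G_n\psi)$ converges in law to a triple $(B,A_\chi,A_\psi)$, where $(A_\chi,A_\psi)$ is centered Gaussian and $\E B=w$. For any centered Gaussian variable $A$, the Neyman--Pearson lemma gives $\E[BA]\le(\E A^2)^{1/2}\varphi_w$. Taking $A=A_\chi$ shows that \eqref{orach} is an equality up to $o(\sqrt n)$. With \eqref{ach}, this proves Theorem~\ref{th:up}(iii).

\paragraph{Step 4: converse under validity near $\theta^*$}
Suppose that the procedures of Step 3 are also valid at $\theta_h=\theta^*+h/\sqrt n$, for each $h$ and large $n$. We have $|\FMP_{\theta_h}-\FMP_{\theta^*}|\le|h|\max_iG(X_i)/\sqrt n$. By contiguity and Le Cam's third lemma,
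\[
\FMR_{\theta_h}\to a(u_0)+\big(a(u_1)-a(u_0)\big)\,\E\big[B\exp(h^\top A_\psi-h^\top Ih/2)\big].
\]
This smooth function of $h$ is at most $\alpha$, and it equals $\alpha$ at $h=0$. Its gradient at $0$ vanishes, that is, $\E[BA_\psi]=0$. We may therefore subtract from $A_\chi$ its projection on $A_\psi$, which gives $\E[BA_\chi]\le\varsigma_\perp\varphi_w$. With \eqref{orach}, this proves Theorem~\ref{th:low}(ii). \qed

\section{Proofs of lemmas}

\paragraph{Proof of Lemma~\ref{lem:or}}
(i) By \eqref{basic}, $|S|\FMP_\theta\ge t|S|-nP_n(t-T)_+$. Taking expectations gives $\alpha N_\theta\ge tN_\theta-ns(t-\alpha)$, and $t>\alpha$.

Parts (ii) and (iii) are trivial if $\alpha\ge\bar\alpha$, so let $\alpha<\bar\alpha$. Since $L(0)\le0$, we have $\lambda\ge\alpha$. Since $a(u)\ge ua(u)\ge a(1)-(1-u)$, we have $\alpha\ge L(1)-(1-\bar s)$, that is, $\lambda\le1$. Let $t_L(u)=L(u)+\lambda u\le2\lambda u$. By \eqref{dual},
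\[
m(\theta,t_L(u))=\max_y\{t_L(u)y-ya(y)\}\le\max_y\{t_L(u)y-yL(y)\}=\lambda u^2,
\]
the last maximum being attained at $y=u$. If $u\in\K$, then $y=u$ also attains the first maximum. As $T$ has no atom, this means $\P_\theta(T<t_L(u))=u$, which proves (ii).

Taking $\tau=t_L(u)$ in \eqref{basic} gives, for every procedure,
\begin{equation}\label{line}
\FMP_\theta\ge L(u)-n^{-1/2}V_n(t_L(u),u),\qquad |V_n(t_L(u),u)|\le2\lambda W_n .
\end{equation}
This also holds at $u=0$, with $V_n=0$. Taking expectations proves (iii).

\paragraph{Proof of Lemma~\ref{lem:est}}
At $\theta$, the function $\theta'\mapsto P_n\log f_{\theta'}$ has gradient $P_n\psi_\theta=O_L(n^{-1/2})$ and Hessian $-I_\theta+O_L(n^{-1/2})$. Its third derivatives are bounded by $P_nG$. Outside a negligible event, it is therefore uniformly strongly concave on a fixed small ball around $\theta^*$, with a stationary point $\check\theta=\theta+O_L(n^{-1/2})$. Expanding the score equation gives the stated formula for $\check\theta$.

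Since $\|F_n-F_{\check\theta}\|_\infty=O_L(n^{-1/2})$, the point $\check\theta$ satisfies the constraint defining $\hat\theta$ outside a negligible event. Every $\theta'$ satisfying this constraint then has $\|F_{\theta'}-F_{\theta^*}\|_\infty=o(1)$. By Assumption~\ref{a2}, it lies in the small ball up to relabelling. Hence $\hat\theta=\check\theta$ up to relabelling.

\paragraph{Proof of Lemma~\ref{lem:rank}}
By the implicit function theorem, the solution $\tau_\theta(u)$ of $\partial_\tau m=u$ is $C^1$. By \eqref{dual}, the gradient of $ua_\theta(u)$ in $(\theta,u)$ is $(-\nabla_\theta m(\theta,\tau_\theta(u)),\tau_\theta(u))$, which is $C^1$. So $a$ is $C^2$. Since $a_\theta'(s)=\lambda_0>0$, the function $s$ is $C^2$ too.

\emph{Population loss.} For $v'=(\theta',\tau')$, let
\[
r(x,v')=\max_jg_j(x,v)-g_{z(x,v')}(x,v),\qquad D(v',v)=\E_\theta\, r(X,v')=m(v)-\int g_{z(x,v')}(x,v)f_\theta(x)\,dx .
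\]
Then $0\le r\le2G|v'-v|$. As a function of a free variable $v=(\theta,\tau)$, $D$ is $C^2$, nonnegative, and zero at $v'$. By dominated convergence, its Hessian tends to $J$ as $v,v'\to v^*$. Taylor's formula at $v'$ gives
\begin{equation}\label{D}
D(v',v)=\tfrac12(v'-v)^\top J(v'-v)+o(|v'-v|^2),\qquad -\nabla_vD(v',v)=J(v'-v)+o(|v'-v|).
\end{equation}
At $v=(\theta,t)$, the last coordinate of $-\nabla_vD$ is $\P_\theta(T(X,\theta')<\tau')-s$. Moreover $J_{\tau\tau}=p>0$.

\emph{Threshold.} Let $\bar\tau$ be the $k$-th smallest $T(X_i,\bar\theta)$ and $\bar v=(\bar\theta,\bar\tau)$. Then
\[
P_n\{T(\cdot,\bar\theta)<\bar\tau\}\le k/n\le P_n\{T(\cdot,\bar\theta)\le\bar\tau\}.
\]
By \eqref{D}, \eqref{max} and monotonicity in the threshold, $y=\sqrt n(\bar\tau-t)=O_L(1)$. By \eqref{equi}, $\xi=\G_n\nu+J_{\tau\theta}h+py+o_L(1)$. Substituting in \eqref{D},
\begin{equation}\label{nD}
nD(\bar v,v)=\tfrac12h^\top\Gamma h+(\xi-\G_n\nu)^2/(2p)+o_L(1).
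\end{equation}

\emph{Empirical loss.} For $|v'-v|\le\delta$ we can write $r(\cdot,v')=\sum_jH_{j,\delta}\ind\{z(\cdot,v')=j\}$. Here $H_{j,\delta}$ is $(\max_lg_l-g_j)(\cdot,v)$, set to zero where it exceeds $2\delta G$. The ratio $H_{j,\delta}/\delta$ is at most $2G$, and it tends to $0$ almost everywhere as $\delta\to0$ and $v\to v^*$.

By \eqref{max}, the supremum of $\sqrt n|\G_nr(\cdot,v')|$ over $|v'-v|\le2^l/\sqrt n$, $\theta'\in\mathcal B$, has $L^\beta$ norm at most $C_\beta2^l$. This norm tends to $0$ for each fixed $l$. Also, $\P(\sqrt n|\bar v-v|>2^l)\le C_\beta2^{-l\beta}$ for all $\beta$. Summing over dyadic shells with H\"older's inequality gives $\sqrt n\,\G_nr(\cdot,\bar v)=o_L(1)$.

The decision $z_i$ differs from $z(X_i,\bar v)$ only if $T(X_i,\bar\theta)=\bar\tau$. Such an item changes the total loss by at most $G(X_i)|\bar v-v|$, and by \eqref{equi} these changes sum to $o_L(1)$. So the loss under the identity permutation is $nD(\bar v,v)+o_L(1)=O_L(1)$.

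\emph{Permutation.} Outside a negligible event, no absent label is used. A permutation $\sigma$ that moves a present class $q$ has loss at least
\[
\sum_i(\max_jg_j-g_{\sigma(q)})(X_i,v)\,\ind\{z(X_i,\bar v)=q\}.
\]
By \eqref{max} and dominated convergence, this exceeds $cn$ outside a negligible event. This proves (i). Part (ii) follows from \eqref{ident} and \eqref{nD}.

\emph{Part (iii).} Let $b(v')=\E_\theta[\nabla_\theta g_{z(X,v')}(X,v)]$. Differentiating the integral in $D$, and using $\nabla_vD(v,v)=0$, gives
\[
b(v')-b(v)=\E_\theta[r(X,v')\psi_\theta(X)]-\nabla_\theta D(v',v)=O(|v'-v|).
\]
By \eqref{max} and \eqref{equi}, the average in (iii) is $b(\bar v)+O_L(n^{-1/2})$. We take $b_n=b(v)$.

\paragraph{Proof of Lemma~\ref{lem:cont}}
Under $\P_\theta$, the fixed rule $z(\cdot,\theta^*,t_j)$ has a selection probability $u_j^\theta$ and a conditional error rate $a_j^\theta\ge a_\theta(u_j^\theta)$. Both are $C^1$ in $\theta$, and both are $0$ if $u_j=0$. Mix the two values $u_j^\theta$ with weights $1-w$ and $w$, and then move mass $O(|\theta-\theta^*|)$ to $0$. The mean error is then at most $\alpha$, which gives the first claim. In the two-point regime $a(u_0)<\alpha<a(u_1)$, so we can instead adjust the weights smoothly to make the mean of the $a_j^\theta$ equal to $\alpha$. This gives the $C^1$ minorant.

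By \eqref{dual}, $|a_\theta(u)-a_{\theta^*}(u)|\le C|\theta-\theta^*|/u$. Along a subsequence of $\theta_n\to\theta^*$, the objects $L_{\theta_n}$, $u_j(\theta_n)$ and $w(\theta_n)$ converge to limits $L'$, $u_j'$ and $w'$. Then $L'\le a$, with equality at $u_0'$ and $u_1'$; if $u_j'=0$, this uses $a_{\theta_n}\ge0$. So $L'$ supports $\underline a$ at $(1-w')u_0'+w'u_1'$, where it equals $\alpha$. This point must be $\bar s$. In both regimes $\underline a$ is differentiable at $\bar s$, so $L'=L$ and $u_j'=u_j$. Continuity follows.

In the one-point regime, $a_\theta$ is moreover strictly convex on a fixed neighborhood of $s$. It has at most one contact point there, so $u_0(\theta)=u_1(\theta)$.

\paragraph{Proof of Lemma~\ref{lem:thr}}
We drop the index $j$. If $\tilde u=0$, nothing is selected and both differences vanish, so let $\tilde u>0$. Put $\tilde T=T(\cdot,\tilde\theta)$, $A=\{\tilde T<\tilde t\}$ and
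\[
H=\frac{(\tilde T-\tilde a)\ind_A}{\tilde u}=\frac{\tilde t-\tilde a}{\tilde u}\ind_A-\frac1{\tilde u}\int_0^{\tilde t}\ind\{\tilde T<y\}\,dy .
\]
By Lemma~\ref{lem:or}, $\P_{\tilde\theta}(A)=\tilde u$, $\E_{\tilde\theta}H=0$ and $0\le\tilde a\le\tilde t\le2\tilde u$. So $|H|\le2$, and $\G_nH=O_L(1)$ by \eqref{max}. Expanding $f_\theta$ around $\tilde\theta$,
\begin{equation}\label{e1}
\sqrt n(|S|/n-\tilde u)=\G_n\ind_A-\tilde h^\top\E_{\tilde\theta}[\ind_A\psi_{\tilde\theta}]+O_L(n^{-1/2}).
\end{equation}
Let $H'=\tilde u^{-1}\tilde T\ind_A\nabla\log(1-\ell_q)(\cdot,\tilde\theta)$, where $q$ is the assigned label. Then $|H'|\le2G\ind_A$. Expanding also $\log(1-\ell_q)$ around $\tilde\theta$ gives, for the identity permutation,
\begin{equation}\label{e2}
\frac{|S|}{n\tilde u}\sqrt n(\FMP_\theta-\tilde a)=\G_nH-\tilde h^\top\big(\E_{\tilde\theta}[H\psi_{\tilde\theta}]+P_nH'\big)+o_L(1).
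\end{equation}
No permutation does better than the errors $T(X_i,\theta)$. On $S$, these differ from the errors of the assigned labels by at most $C\tilde uG(X_i)|\tilde\theta-\theta|$, and only when the most probable labels under $\theta$ and $\tilde\theta$ differ. This concerns a proportion $o_L(1)$ of the sample. So \eqref{e2} also holds for the optimal permutation.

If $|S|/n\ge\tilde u/2$, we divide \eqref{e2} by $|S|/(n\tilde u)$. Otherwise, outside a negligible event, both $\FMP_\theta$ and $\tilde a$ are at most $C\tilde u\le2C\big||S|/n-\tilde u\big|$. This proves the $O_L$ bounds.

In the two-point regime, $(\tilde u,\tilde t,\tilde\lambda)\to(u,t,\lambda)$ by Lemma~\ref{lem:cont}. If $u>0$, the expansions follow from \eqref{e1}, \eqref{e2}, \eqref{equi} and dominated convergence. If $u=0$, then $A$ lies in a deterministic set of vanishing probability. The right sides of \eqref{e1} and \eqref{e2} are then $o_L(1)$, and the expansions hold with all main terms equal to zero.

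\paragraph{Proof of Lemma~\ref{lem:coin}}
Condition on $\tilde\theta$. Let $n_1=n-n_0$, let $y_0$ be the quantile in Algorithm~\ref{alg:two}, and let $g(y)=\Phi((y-y_0)/\varepsilon)$. The derivatives of $g$ are bounded uniformly in $y_0$. The quantity to bound is the difference between the expectations of $g(n_1^{-1/2}\sum_{i>n_0}\chi^\perp_{\tilde\theta}(X_i))$ under $\theta$ and under $\tilde\theta$.

Let $D_l$ be the difference between the $l$-th moments of $\chi^\perp_{\tilde\theta}$ under these two laws, and let $\delta=\theta-\tilde\theta$. We have $|\chi^\perp_{\tilde\theta}|\le CG$, and $\chi^\perp_{\tilde\theta}$ is orthogonal to $\psi_{\tilde\theta}$. Hence
\[
D_1=\tfrac12\delta^\top\Big(\int\chi^\perp_{\tilde\theta}\nabla^2f_{\tilde\theta}\Big)\delta+O(|\delta|^3),\qquad
D_2=\delta^\top\int(\chi^\perp_{\tilde\theta})^2\nabla f_{\tilde\theta}+O(|\delta|^2),\qquad D_3=O(|\delta|).
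\]
Exchange the summands one at a time, as in Lindeberg's method, with a fourth-order Taylor remainder. This gives
\[
\P_\theta(B=1\mid\tilde\theta)-w'=\sqrt{n_1}\,D_1\gamma_1+\tfrac12D_2\gamma_2+O(|\delta|/\sqrt n+1/n).
\]
Here $\gamma_l$ is the average over the $n_1$ exchanges of $\E g^{(l)}$, evaluated at the normalized sum of the other summands. The $\gamma_l$ are bounded, which proves the first claim.

In the two-point regime, $y_0$ and the two integrals converge in probability to constants. So do the $\gamma_l$, because the intermediate sums converge in law to $\mathcal N(0,\varsigma_\perp^2)$, uniformly over the exchanges. Thus $\sqrt n$ times the display equals a fixed quadratic polynomial in $\tilde h$, up to $o_L(1)$. Its expectation converges by Lemma~\ref{lem:est}.

\section{Auxiliary results for the Gaussian case}

\subsection{Proof of Proposition~\ref{pr:gen}}

The functions $\ell_q(x,\theta)$ are definable in the real exponential field, which is o-minimal \citep{Wil}. We use the following standard consequences \citep{vdD}.
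\begin{itemize}
\item Definable families of sets are VC, have uniformly bounded numbers of connected components, and admit definable selections.
\item A definable subset of $\R$ is finite or contains an interval. A definable null set has null closure.
\item A definable function is continuous off a closed null set.
\item In a definable family of functions of one variable, each member is $C^1$ and monotone on a uniformly bounded number of intervals that cover its domain up to finitely many points.
\end{itemize}

\paragraph{Part (i)}
Assumption~\ref{a1} holds with a polynomial $G$.

Distinct Gaussian densities are linearly independent over the polynomials. Indeed, along almost every line through the origin, any two of their logarithms differ by a nonconstant polynomial. Among the terms with a nonzero coefficient, one therefore dominates at infinity.

A directional derivative of $f_\theta$ has the form $\sum_qP_qf_{\phi_q}$ with quadratic polynomials $P_q$, and these all vanish only for the zero direction. So $I_\theta$ is invertible. Independence also shows that the analytic functions $\ell_q$ are nonconstant and pairwise distinct. Hence ties are null and $T$ has a density. This gives Assumption~\ref{a3}.

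Suppose now that $F_{\theta_j}\to F_{\theta^*}$. Along a subsequence the weights converge. The components with positive limiting weight are tight, so along a further subsequence they converge to Gaussian laws. These are nondegenerate because $F_{\theta^*}$ has a density. By linear independence, they are exactly the $Q$ components of $\theta^*$, with the right weights. This gives Assumption~\ref{a2}.

\paragraph{Part (ii)}
Let $\tau\in(0,1)$, put $\ell_0=1-\tau$, and let $h_{ij}(x,v)=\log(\ell_i/\ell_j)$ for distinct $i,j\in\{0,\dots,Q\}$. Changing $\tau$ adds a constant to $h_{q0}$. Multiplying $\pi_q$ by a constant and renormalizing adds a constant to $h_{qq'}$. These operations move $v$ along lines in log-odds coordinates, so we can apply Fubini's theorem along them. We show that three properties hold outside a closed null set of values of $v$.

\emph{(a) The function $\inf\{e^{|x|}|\nabla_xh_{ij}(x,v)|:h_{ij}(x,v)=0\}$ is locally bounded away from $0$.}
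The argument follows \cite{KOS}. Let $h$ be smooth and definable, and suppose that $\inf\{e^{|x|}|\nabla h(x)|:h(x)=c\}=0$ for all $c$ in an interval. Select definably $x_\delta(c)$ with $h(x_\delta(c))=c$ and $|\nabla h(x_\delta(c))|\le\delta e^{-|x_\delta(c)|}$. Differentiating in $c$ gives
\[
1\le\delta\sum_{l=1}^de^{-|x_{\delta,l}(c)|}\,|x'_{\delta,l}(c)|.
\]
Each coordinate has at most $M$ monotone pieces, with $M$ independent of $\delta$. By integration, the interval has length at most $2Md\delta$ for every $\delta>0$, which is impossible. So there are only finitely many such $c$. The infimum in (a) is thus positive for almost every $v$. Its minimum with $1$ is definable, hence continuous off a closed null set.

\emph{(b) Triple ties $\{\ell_q=\ell_{q'}=\ell_j\}$ have zero $(d-1)$-dimensional Hausdorff measure $\mathcal H^{d-1}$.}
Here $q,q'\ge1$. Varying $\tau$ if $j=0$, or $\pi_j$ otherwise, leaves the set $\{\ell_q=\ell_{q'}\}$ fixed. The triple ties then run through disjoint subsets of this set. As $\mathcal H^{d-1}$ is $\sigma$-finite on it, only countably many have positive measure. The exceptional $v$ are those for which the tie has dimension $d-1$, so they form a definable null set.

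\emph{(c) Each class is present or absent.}
Suppose that $\inf_x(\max_jg_j-g_q)(x,v)=0$. Multiplying $\pi_q$ by a factor larger than $1$ multiplies $\ell_q/\ell_{q'}$ and $\ell_q/(1-\ell_q)$ by that factor. Class $q$ then has the strictly largest gain at some point, so it is present. Each line thus contains at most one $v$ at which the infimum vanishes and $q$ is not present. We conclude by continuity of the infimum off a closed null set.

\emph{Smoothness of $m$.} Since ties are null, $\nabla m(v)=\sum_q\int H_q\prod_{j\ne q}\ind\{h_{qj}>0\}\,dx$, with $H_q=\nabla_v(g_qf_\theta)$. Where (a) and (b) hold, the $q$-th term is $C^1$, with derivative
\[
\int_{\{z=q\}}\nabla_vH_q\,dx+\sum_{j\ne q}\int_{\{h_{qj}=0\}}H_q\,\frac{(\nabla_vh_{qj})^\top}{|\nabla_xh_{qj}|}\prod_{l\ne q,j}\ind\{h_{ql}>0\}\,d\mathcal H^{d-1}.
\]
To see this, first multiply $H_q$ by a smooth cutoff with compact support, and vary the indicators one at a time. By (a), $h_{qj}$ is a local coordinate near its zero set. By (b), the other indicators are locally constant at almost every point of that set. Dominated convergence gives the formula and its continuity in $v$.

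It remains to remove the cutoff. By (a), the surface integrands are at most $Ce^{-c|x|^2}$, locally uniformly in $v$. By the Cauchy--Crofton formula and the uniform bound on connected components, $\{h_{qj}=0,\,|x|\le M\}$ has measure $O(M^{d-1})$. The derivatives therefore converge locally uniformly as the cutoff is removed. So $m$ is $C^2$ off a closed null set.

\emph{Conclusion.} The variable $T$ has a density, which equals $\partial_\tau^2m$ where $m$ is $C^2$. For almost every $\theta^*$, the value of $T$ is thus almost surely a regular threshold. Equivalently, $\tau_{\theta^*}(u)$ is regular for almost every $u$. Since $a_{\theta^*}$ is locally Lipschitz on $(0,1]$, the exceptional levels form a null set.

For $Q=2$ with a common covariance, $h_{12}(X)$ is a nondegenerate Gaussian variable under each component. For $\tau\in(0,1/2)$, $m$ is then a sum of values of $\Phi$ with smooth arguments and coefficients. The density of $T$ is positive on $(0,1/2)$ and both classes are present. So all these thresholds are regular.

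\paragraph{Part (iii)}
Take equal weights and let all components tend to $\mathcal N(0,\mathrm{Id})$, with corresponding expectation $\E_0$. Then $\ell_q\to1/Q$ pointwise, and the law of the sample converges in total variation. In the limit, the inequality $\E_\theta[|S|(\FMP_\theta-\alpha)]\le0$ becomes $(1-1/Q-\alpha)\E_0|S|\le0$. So $S$ is empty almost everywhere. \qed

\subsection{Proof of Proposition~\ref{pr:sym}}

The assumptions and the regularity of all thresholds in $(0,1/2)$ are inherited from the model with a common covariance. Let $\mu=|\theta^*|$ and $y=|x^\top\theta^*|/\mu$, so that $T=1/(1+e^{2\mu y})$. The density $p(\tau)$ of $T$ is proportional to $\varphi(y)\cosh^3(\mu y)$. Its logarithmic derivative in $y$ is $3\mu\tanh(\mu y)-y$, which is strictly concave for $y>0$ and vanishes at $0$. So $p$ first increases in $\tau$ and then possibly decreases.

With $u=\partial_\tau m$, we have
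\[
a''(u)=\frac{u^2-2mp}{pu^3},\qquad \partial_\tau(u^2-2mp)=-2mp',
\]
and $u^2-2mp\to0$ as $\tau\to0$. Hence $a''$ is first negative and then possibly positive, with at most one zero. Since $a(0+)=0$, the ratio $a(u)/u$ has a unique minimizer $u_1\in(0,1]$. The minorant $\underline a$ is linear on $[0,u_1]$, where it meets $a$ only at the endpoints. It equals $a$ on $(u_1,1)$, where $a''>0$. This gives the two regimes, with $\alpha_1=a(u_1)$. Finally, $u_1<1$ if and only if $a'(1)=1/2-\bar\alpha$ exceeds $a(1)=\bar\alpha$.

The score is $\psi(x)=x\tanh(x^\top\theta^*)-\theta^*$. In case (i), $\chi$ is a nonconstant nondecreasing function of $y$, and the radial score $y\tanh(\mu y)-\mu$ is increasing in $y$. Their covariance is positive, so $\varsigma_\perp<\varsigma$ and $\kappa_2>0$.

In case (ii), orthogonal invariance shows that $I$ and $\Gamma$ are block diagonal with respect to the direction of $\theta^*$ and its orthogonal complement, and that $e$ and $J_{\theta\tau}$ are radial. The radial block contributes $\kappa_1'$. On the complement, $I$ is $\E\tanh^2(X^\top\theta^*)$ times the identity. For $h\perp\theta^*$, the rule $z(\cdot,\theta^*+h,t)$ adds an independent $\mathcal N(0,|h|^2)$ noise to $X^\top\theta^*$. At the threshold, $T$ has slope $2t(1-t)$ in absolute value with respect to $X^\top\theta^*$. Therefore
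\[
D\big((\theta^*+h,t),v^*\big)=\tfrac12\,p\,\{2t(1-t)\}^2|h|^2+o(|h|^2).
\]
By \eqref{D}, $\Gamma$ equals $4pt^2(1-t)^2$ times the identity on the complement. The formula for $\kappa_1$ follows. \qed

\end{document}
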